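\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cycle structure of automorphisms of Latin squares\\
via differences and detachment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stones, Vojt\v{e}chovsk\'y and Wanless determined which permutations are
automorphisms of Latin squares, among those with at most three nontrivial
cycles and those whose nontrivial cycles have equal length. We give a short
proof of their classification, relying on no outside result except K\"onig's
theorem on regular bipartite graphs. A single induction settles every
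permutation whose cycle lengths form a chain under divisibility, however many
cycles it has. In particular, it settles all permutations of prime power
order. Only one family in the classification lies outside this induction, and
it yields to the same tools.
\end{abstract}

\section{Introduction}

A \emph{Latin square} on a finite set $\Omega$ is a set $L\subseteq\Omega^3$
of triples (row, column, symbol) that covers every ordered pair of points
exactly once in each of the three \emph{positions} $(1,2)$, $(2,3)$ and
$(3,1)$. Equivalently, $L$ is the multiplication table of a quasigroup. A
permutation $\alpha$ of $\Omega$ is an \emph{automorphism} of $L$ if $L$ is
invariant when $\alpha$ is applied to all three coordinates. We write
$\alpha\in\Aut(n)$ if $|\Omega|=n$ and $\alpha$ is an automorphism of some
Latin square on $\Omega$. This property is unaffected by relabelling the
points, so the basic question is
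\begin{equation}\tag{Q}\label{Q}
\textit{``Which cycle structures occur in $\Aut(n)$?''}
\end{equation}

Fixed points count as cycles of length $1$, and all other cycles are
\emph{nontrivial}. The number of fixed points of $\alpha$ is denoted by $f$.
The cycle lengths form a \emph{chain} if, of any two of them, one divides the
other.

\subsection{Overview}

Our goal is the main theorem of Stones, Vojt\v{e}chovsk\'y and Wanless
\cite[Theorem~8.1]{SVW}, which answers \eqref{Q} for three nontrivial cycles.
It appears below as Theorem~\ref{three}. Its companions for cycles of equal
length and for two cycles \cite[Theorems~5.2 and~7.1]{SVW} appear as
Corollaries~\ref{equal} and~\ref{two}.

Section~\ref{Snec} contains the necessary conditions. Section~\ref{Stools}
reduces the construction of a square to grouping residues into triples with
sum zero. It also shows that several longest cycles can be treated as one.

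In Section~\ref{Schain} we answer \eqref{Q} for all chains
(Theorem~\ref{chain}), a result that appears to be new. The longest cycles are
filled in first, from one explicit pattern that leaves an almost consecutive
set of residues unused. These residues are then shared greedily among the
shorter cycles. This one argument replaces the separate constructions in
\cite{SVW} for equal lengths, for two cycles, and for four of the five cases
with three cycles. Section~\ref{Sthree} treats the remaining case.

\subsection{Motivation and literature review}

The study of \eqref{Q} begins with Euler's work on the case of an $n$-cycle.
Wanless \cite{W} allowed fixed points in addition to one nontrivial cycle, and
Kerby and Smith \cite{KS} found a general parity obstruction. The closest work
to ours is \cite{SVW}. There the squares are built from partial arrays called
contours, which are laid out and adjusted case by case according to the
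parities of the cycle lengths and their quotients. That paper also lists all
autotopisms for $n\le17$ by computer, which we do not revisit. Later work
bounds the order of an automorphism \cite{MWZ} and extends the contour method
to autoparatopisms \cite{MW}. We know of no other proof of the classification.

Our ingredients have well-known origins. Lemmas~\ref{sub} and~\ref{parity} are
the automorphism cases of \cite[Lemma~3.1, Theorem~3.7 and Corollary~5.3]{SVW},
and the second is also in \cite{KS}. Difference triples are an instance of
Bose's method of differences \cite{Bose}. For odd $k$, the pattern in
Lemma~\ref{pattern} is a classical constant-sum array \cite{BP}, often called a
Kotzig array. Lemma~\ref{balanced} consists of two easy cases of a theorem of
M.~Hall \cite{Hall}. Lemma~\ref{detach} is Hilton's detachment of outline Latin
squares \cite{Hilton}, carried out so as to preserve an automorphism. In
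Section~\ref{Sthree}, the number of triples of each type is the one forced by
the block diagram in \cite[Proposition~8.5]{SVW}, and Lemma~\ref{partial}(iii)
uses a truncation of the ``even pattern'' of that paper. All of these lemmas
are proved here.

\section{Conditions on permutations to be automorphisms}\label{Snec}

Throughout this section $\alpha$ is an automorphism of a Latin square $L$ on
$\Omega$, and $n=|\Omega|$. Let $\Omega_k$ be the union of the cycles whose
length divides $k$.

\begin{lemm}\label{sub}
If two coordinates of a triple of $L$ lie in $\Omega_k$, then so does the
third. Hence $L$ contains an invariant Latin square on $\Omega_k$. Moreover,
either $\Omega_k=\Omega$ or $|\Omega_k|\le n/2$.
\end{lemm}

\begin{proof}
Such a triple agrees in two coordinates with its image under $\alpha^k$, so it
equals that image. If $x\notin\Omega_k$, it follows that the $|\Omega_k|$
distinct symbols in row $x$ and the columns $\Omega_k$ all lie outside
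$\Omega_k$.
\end{proof}

\begin{lemm}\label{parity}
If an even number $g$ divides every cycle length, then $2g$ divides $n$.
\end{lemm}

\begin{proof}
Choose $\pi:\Omega\to\Z_g$ with $\pi(\alpha x)=\pi(x)+1$. The function
$\delta(x,y)=\pi(y)-\pi(x)$ is constant on each orbit of $\alpha$ on
$\Omega^2$. Let $S$ be the sum of its values over these orbits. Each position
gives a bijection from the orbits on $L$ to the orbits on $\Omega^2$. Since
$\delta(x,y)+\delta(y,z)+\delta(z,x)=0$, summing over the orbits on $L$ gives
$3S=0$.

For distinct cycles $X$ and $Y$, the contributions of $X\times Y$ and
$Y\times X$ to $S$ cancel. The contribution of $X\times X$ is
$0+1+\dots+(|X|-1)$, which equals $(|X|/g)(g/2)$ in $\Z_g$. Thus
$S=(n/g)(g/2)$, and $3S=0$ forces $n/g$ to be even.
\end{proof}

\begin{lemm}\label{dichotomy}
Suppose that $\alpha$ has at most three nontrivial cycles and that its cycle
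lengths do not form a chain. Then it has three nontrivial cycles, whose lengths
satisfy $d_1>d_2>d_3$ and $d_1=\lcm(d_2,d_3)$.
\end{lemm}

\begin{proof}
Let $X$ be a longest cycle, of length $d_1$. Suppose that the length of some
cycle $Y$ does not divide $d_1$, and fix $y\in Y$. The triples $(x,y,z)\in L$
with $x\in X$ have $d_1$ distinct symbols $z$. By Lemma~\ref{sub}, none of them
lies in $\Omega_{d_1}$, since $y\notin\Omega_{d_1}$. None lies in $Y$, since
$x\notin\Omega_{|Y|}$. So they all lie in a third nontrivial cycle, whose length
does not divide $d_1$ and is therefore less than $d_1$. This is impossible, so
every cycle length divides $d_1$.

As the lengths do not form a chain, there are two further cycles $Y$ and $Z$,
of lengths $d_2>d_3$, with $d_3\nmid d_2$. In particular $d_2\ne d_1$. Take
$(y,z,x)\in L$ with $y\in Y$ and $z\in Z$. By Lemma~\ref{sub}, the point $x$
lies in neither $\Omega_{d_2}$ nor $\Omega_{d_3}$, so $x\in X$. The same lemma
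puts $x$ in $\Omega_{\lcm(d_2,d_3)}$. Hence $d_1$ divides $\lcm(d_2,d_3)$, which
in turn divides $d_1$.
\end{proof}

\section{Difference triples and detachment}\label{Stools}

In this section $\alpha$ is any permutation of order $d$. We identify each
cycle $X$ with $\Z_{|X|}$, so that $\alpha$ acts by adding $1$.

\subsection{Difference triples}

For cycles $X$ and $Y$, possibly equal, the \emph{difference} of a pair
$(x,y)\in X\times Y$ is $y-x$ modulo $\gcd(|X|,|Y|)$. By the Chinese remainder
theorem, two pairs in $X\times Y$ lie in the same orbit exactly when their
differences agree. We call the residues modulo $\gcd(|X|,|Y|)$ the
\emph{$XY$-differences}. There is a separate \emph{supply} of differences for
each ordered pair of cycles and each position.

Let $X,Y,Z$ be cycles, not necessarily distinct, such that any two of the three
lengths have least common multiple $d$. A \emph{difference triple of type
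$XYZ$} is a triple of integers $(u,v,w)$ with
\[
u+v+w\equiv0\pmod{\gcd(|X|,|Y|,|Z|)}.
\]
It \emph{uses} the $XY$-difference $u$ in position $(1,2)$, the $YZ$-difference
$v$ in position $(2,3)$, and the $ZX$-difference $w$ in position $(3,1)$. Its
\emph{rotations} $(v,w,u)$ and $(w,u,v)$ have types $YZX$ and $ZXY$.

\begin{lemm}\label{orbit}
For each difference triple there is an orbit of $\alpha$ on $X\times Y\times Z$
that covers, once each, exactly the pairs whose differences it uses.
\end{lemm}

\begin{proof}
Write $u+v+w=p|X|+q|Y|+r|Z|$. Subtracting $p|X|+q|Y|$ from $u$ and $r|Z|$ from
$v$ does not change the differences, so we may assume $u+v+w=0$. Take the $d$
triples $(t,t+u,t+u+v)$ with $t\in\Z_d$. In each position they run through the
required orbit of pairs, which also has $d$ elements.
\end{proof}

\subsection{The basic pattern}

An \emph{interval} is a set of consecutive integers, written $[a,b]$. A
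\emph{run} of size $k$ is an interval of size $k$ if $k$ is odd. If $k$ is even,
it is an interval of size $k+1$ with its middle element deleted. In either case
its elements are distinct modulo any $e>k$.

\begin{lemm}\label{pattern}
For each $k\ge0$ there is a set $K_k$ of $k$ integer triples, each with sum
zero, whose first, second and third coordinates form respectively an interval,
a run and an interval, each of size $k$.
\end{lemm}

\begin{proof}
With $s=\lfloor k/2\rfloor$, take
\[
(t,\,t,\,-2t)\quad(0\le t<k-s),\qquad
(t-s,\,t+s+1,\,-2t-1)\quad(0\le t<s).
\]
The first coordinates form $[-s,k-s-1]$ and the third form $[1-k,0]$. The second
form $[0,k-1]$ if $k$ is odd, and $[0,k]\setminus\{k/2\}$ if $k$ is even.
\end{proof}

Call a list $w_1,\dots,w_e$ \emph{balanced modulo $e$} if there are complete
residue systems $u_1,\dots,u_e$ and $v_1,\dots,v_e$ modulo $e$ such that
$u_i+v_i+w_i\equiv0\pmod e$ for all $i$. Adding a constant to every $w_i$
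preserves this property.

\begin{lemm}\label{balanced}
A list of $e$ integers is balanced modulo $e$ in each of the following cases:
\begin{enumerate}
\item[(i)] its sum is divisible by $e$, and $e-1$ of its terms are distinct
modulo $e$;
\item[(ii)] its terms are $c-2t$, where $c$ is constant and $t$ runs through a
complete residue system modulo $e$.
\end{enumerate}
In particular, a complete residue system modulo an odd number is balanced.
\end{lemm}

\begin{proof}
In (i), let $w_1,\dots,w_{e-1}$ be distinct modulo $e$. Their residues are
cyclically consecutive. After adding a suitable $(-c,0,c)$ to every triple of
$K_{e-1}$, they are therefore the residues of its third coordinates. The first
and second coordinates each omit one residue, say $u_e$ and $v_e$. The sum of
all the $u_i$, $v_i$ and $w_i$ is congruent to
$2\binom e2+\sum w_i\equiv0$, so $u_e+v_e+w_e\equiv0$ as well. In (ii), take
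$u=t$ and $v=t-c$.
\end{proof}

Let $X$ be a cycle of length $d$ and $Y$ another cycle, of length $e$. Suppose
that in each position we are given $e$ of the $XX$-differences, forming a
balanced list modulo $e$. The list in position $(3,1)$ is then the list of third
entries of $e$ difference triples of type $XYX$. By rotation, the other two
lists give triples of types $YXX$ and $XXY$. Together these $3e$ triples use the
three lists, and they use every $XY$-difference and every $YX$-difference once
in each position. We say that $Y$ \emph{absorbs} the lists. A fixed point can
absorb any one $XX$-difference from each position.

\subsection{Detachment}

K\"onig's theorem \cite{Konig} states that the edges of a finite $m$-regular
bipartite multigraph can be partitioned into $m$ perfect matchings. It allows
one cycle of length $d$ to stand in for $m$ of them.

\begin{lemm}\label{detach}
Let $X$ be a cycle of length $d$, and let $H$ be the set of all other points.
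Assign the weight $\mu(x)=m$ to each $x\in X$ and $\mu(x)=1$ to each $x\in H$.
Suppose that some invariant multiset of triples covers every pair $(x,y)$
exactly $\mu(x)\mu(y)$ times in each position. Then replacing $X$ by $m$ cycles
of length $d$ gives a permutation in $\Aut(md+|H|)$.
\end{lemm}

\begin{proof}
Regard the rows, columns and symbols as separate copies of $X\cup H$, and fix a
row $x\in X$. View each triple $(x,y,z)$ as an edge $yz$ of a bipartite
multigraph on the columns and symbols. Each vertex $y$ has degree $m\mu(y)$.
Split it into $\mu(y)$ vertices of degree $m$ and apply K\"onig's theorem. This
partitions the triples in row $x$ into $m$ classes, each containing every column
or symbol $y$ exactly $\mu(y)$ times.

For each triple $(x,y,z)$ in class $i$ and each $t\in\Z_d$, replace
$(\alpha^tx,\alpha^ty,\alpha^tz)$ by $((\alpha^tx,i),\alpha^ty,\alpha^tz)$. The
$d$ rows $\alpha^tx$ are distinct, so every triple with its row in $X$ is
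changed exactly once. Give the new rows weight $1$ and put
$\alpha(x',i)=(\alpha x',i)$. The multiset is still invariant, and each pair is
still covered as many times as the product of its weights.

Repeat this for the columns and then for the symbols. All weights are now $1$,
so we have an invariant Latin square on $(X\times\{1,\dots,m\})\cup H$.
\end{proof}

\section{Automorphisms whose cycle lengths form a chain}\label{Schain}

\begin{theo}[Automorphisms whose cycle lengths form a chain]\label{chain}
Let $c_1<\dots<c_r$ be the distinct cycle lengths of $\alpha$, including $1$ if
$f>0$, and suppose that each divides the next. Let $n_i$ be the number of points
in cycles of length $c_i$. Then $\alpha\in\Aut(n)$ if and only if
\begin{enumerate}
\item[(a)] $n_1+\dots+n_{i-1}\le n_i$ for $2\le i\le r$, and
\item[(b)] $c_1$ is odd, or $2c_1$ divides every $n_i$.
\end{enumerate}
\end{theo}

\begin{proof}
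Suppose that $\alpha\in\Aut(n)$. By Lemma~\ref{sub} there is an invariant Latin
square on $\Omega_{c_i}$, which has $n_1+\dots+n_i$ points. Applying
Lemma~\ref{sub} to this square with $k=c_{i-1}$ gives (a). If $c_1$ is even,
Lemma~\ref{parity} shows that $2c_1$ divides $n_1+\dots+n_i$ for every $i$,
which gives (b).

We prove sufficiency by induction on $r$. Put $g=c_1$, $d=c_r$ and $m=n_r/d$.
Let $H$ be the union of the cycles shorter than $d$, and let $h=|H|$. By (a),
the number $N=md-h$ is nonnegative. By induction there is an invariant Latin
square on $H$, which is empty if $r=1$.

Adjoin to $H$ a single cycle $X$ of length $d$. It suffices to find difference
triples that use, in each position, exactly the following:
\begin{itemize}
\item every $XX$-difference $m$ times;
\item every $XY$-difference and every $YX$-difference once, for each cycle
$Y\subseteq H$.
\end{itemize}
Indeed, $m$ copies of each of the corresponding orbits, together with the square
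on $H$, then satisfy the hypothesis of Lemma~\ref{detach}. We begin by taking
$K_N$ as the triples of type $XXX$.

\smallskip
\textit{Case I}: $h=0$. Here $g=d$ and $N=md$. An interval of size $N$ contains
every residue modulo $d$ exactly $m$ times. If $N$ is even, then $d$ divides
$N/2$ by (b), so the same holds for the run $[0,N]\setminus\{N/2\}$. Thus $K_N$
is all that we need.

\smallskip
\textit{Case II}: $h>0$. Fix a position. Represent the $XX$-differences, $m$
times each, by an interval of size $md$. If $N>0$, start this interval at the
least integer that $K_N$ uses in this position. Since $N<md$, it contains all
the integers that are used. The unused ones consist of an interval $I$ of size
$h-1$ and one further integer $p_0$.

By (b), both $md$ and $N$ are multiples of $g$, and they are multiples of $2g$
if $g$ is even. An interval or a run of such a size has sum divisible by $g$.
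Hence the sum of $I\cup\{p_0\}$ is divisible by $g$.

List the lengths of the cycles in $H$ as $e_1,\dots,e_s$, with $e_s=g$. Cut $I$
into intervals $I_1,\dots,I_s$ of sizes $e_1,\dots,e_{s-1},e_s-1$. For
$i=1,\dots,s-1$ in turn, choose $p_i\in I_i$ so that the sum of
\[
W_i=(I_i\setminus\{p_i\})\cup\{p_{i-1}\}
\]
is divisible by $e_i$. This is possible because $I_i$ is a complete residue
system modulo $e_i$. Finally, let $W_s=I_s\cup\{p_{s-1}\}$.

The sets $W_i$ partition $I\cup\{p_0\}$, and $g$ divides every $e_i$. So the sum
of $W_s$ is divisible by $g=e_s$. By Lemma~\ref{balanced}(i), each $W_i$ is
balanced modulo $e_i$. Do this in all three positions, and let the $i$th cycle
of $H$ absorb the three sets $W_i$.
\end{proof}

For example, for the cycle structure $8\cdot4\cdot2\cdot1$ the last step has
$N=1$ and $K_1=\{(0,0,0)\}$. With $I=[1,6]$ and $p_0=7$, the cycles of lengths
$4$, $2$ and $1$ absorb $\{2,3,4,7\}$, $\{1,5\}$ and $\{6\}$ respectively.

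Note that (b) holds automatically when $f>0$. The first corollary is the case
of Theorem~\ref{chain} with only one nontrivial cycle length.

\begin{corol}[Nontrivial cycles of equal length]\label{equal}
Let $\alpha$ have $m\ge1$ nontrivial cycles, all of length $d$. If $f>0$, then
$\alpha\in\Aut(n)$ if and only if $f\le md$. If $f=0$, then $\alpha\in\Aut(n)$
if and only if $d$ is odd or $m$ is even.
\end{corol}

\begin{corol}[Two nontrivial cycles]\label{two}
Let $\alpha$ have exactly two nontrivial cycles, of lengths $d_1\ge d_2$. If
$d_1=d_2$, then $\alpha\in\Aut(n)$ if and only if $f\le2d_1$. If $d_1>d_2$, then
$\alpha\in\Aut(n)$ if and only if $d_2\mid d_1$, $f\le d_2$, and $f>0$ when
$d_2$ is even.
\end{corol}

\begin{proof}
The case $d_1=d_2$ is part of Corollary~\ref{equal}, so let $d_1>d_2$. By
Lemma~\ref{dichotomy} we may assume that $d_2\mid d_1$. Condition (a) reads
$f\le d_2$ and $d_2+f\le d_1$, and the first inequality implies the second. When
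$f=0$, condition (b) says that $d_2$ is odd.
\end{proof}

\section{Automorphisms with three nontrivial cycles}\label{Sthree}

\begin{theo}[Three nontrivial cycles {\cite[Theorem~8.1]{SVW}}]\label{three}
Let $\alpha$ have $f$ fixed points and exactly three nontrivial cycles, of
lengths $d_1\ge d_2\ge d_3$. Then $\alpha\in\Aut(n)$ if and only if it satisfies
every condition in one line of the following table.
\[
\begin{array}{c|l|l|l|l}
&\text{lengths}&\text{divisibility}&\text{size}&f>0\text{ is required if}\\
\hline
1&d_1=d_2=d_3&&f\le3d_1&d_1\text{ even}\\
2&d_1>d_2=d_3&d_2\mid d_1&f\le2d_2,\ 2d_2+f\le d_1&
  d_2\text{ even, }d_1/d_2\text{ odd}\\
3&d_1=d_2>d_3&d_3\mid d_1&f\le d_3&d_3\text{ even}\\
4&d_1>d_2>d_3&d_1=\lcm(d_2,d_3)&f\le d_3&d_1\text{ even}\\
5&d_1>d_2>d_3&d_3\mid d_2\mid d_1&f\le d_3&d_3\text{ even}
\end{array}
\]
\end{theo}

By Lemma~\ref{dichotomy}, there are two situations to consider. Either the
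lengths form a chain, as in lines 1, 2, 3 and 5, or they are as in line~4.

\subsection{The case $d_3\mid d_2\mid d_1$}

Here we only have to read off conditions (a) and (b) of Theorem~\ref{chain}.
Line~1 is Corollary~\ref{equal} with $m=3$.

If $d_1>d_2=d_3$, then (a) says that $f\le2d_2$ and $2d_2+f\le d_1$. When $f=0$,
condition (b) says that $d_2$ is odd or $d_1/d_2$ is even. This is line~2.

If $d_2>d_3$, then (a) includes $f\le d_3$. This implies the rest of (a),
because $d_3+f\le2d_3\le d_2$ and, when $d_1>d_2$, also
$d_2+d_3+f\le2d_2\le d_1$. When $f=0$ we have $n_1=c_1=d_3$, so (b) says that
$d_3$ is odd. This gives lines 3 and~5.

\subsection{The case $d_1=\lcm(d_2,d_3)$}

In this case each of the two shorter cycles must save some of its differences
for triples that meet all three cycles. The next lemma controls which ones are
saved.

\begin{lemm}\label{partial}
Let $e=ag$ with $a\ge2$, and let $k=e-g$. Under each hypothesis below, there are
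$k$ triples $(u,v,w)$ with sum zero, in which the $u$'s are distinct modulo $e$
and so are the $v$'s, that have the stated properties. Here $U$ and $V$ are the
sets of $g$ residues modulo $e$ omitted by the $u$'s and by the $v$'s.
\begin{enumerate}
\item[(i)] If $g$ is odd, the $w$'s form any prescribed interval of size $k$,
and $U$ and $V$ are complete residue systems modulo $g$.
\item[(ii)] If $g$ is even, the $w$'s form any prescribed run of size $k$, and
$U$ and $V$ are complete residue systems modulo $g$.
\item[(iii)] If $g$ is even and $a$ is odd, the $w$'s form any prescribed
interval of size $k$, and $U$ and $V$ are balanced modulo $g$.
\end{enumerate}
\end{lemm}

\begin{proof}
Adding $(-c,0,c)$ to every triple merely translates $U$ and the $w$'s. So it is
enough to realize one interval or run in each part.

For (i), take $K_k$. Then $U$ consists of $g$ consecutive residues, and so does
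$V$ if $k$ is odd. If $k$ is even, then $V=\{k/2\}\cup[k+1,e-1]$. As $g$ is odd
it divides $k/2$, so $V$ reduces to $0,1,\dots,g-1$ modulo $g$.

For (ii), take $K_k$ with its last two coordinates exchanged. Each of $U$ and
$V$ then consists of $g$ consecutive residues.

For (iii), note that $e/2<k$ since $a\ge3$, and take
\[
(-2t,\,t,\,t)\quad(0\le t<e/2),\qquad(-2t-1,\,t+1,\,t)\quad(e/2\le t<k).
\]
The $w$'s form $[0,k-1]$. The first family uses each even residue once as a $u$.
The second would use each odd residue once if it were continued to $t=e-1$.
Hence $U=\{-2t-1:k\le t<e\}$, which is balanced modulo $g$ by
Lemma~\ref{balanced}(ii). The $v$'s form $[0,k]\setminus\{e/2\}$, so
$V=\{e/2\}\cup[k+1,e-1]$. Since $a$ is odd, $V$ reduces to $g/2,1,2,\dots,g-1$
modulo $g$. This list has sum $g^2/2\equiv0\pmod g$, so it is balanced by
Lemma~\ref{balanced}(i).
\end{proof}

The following proposition completes the proof of Theorem~\ref{three}.

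\begin{prop}\label{lcm}
Let $\alpha$ have exactly three nontrivial cycles, of lengths $d_1>d_2>d_3$,
where $d_1=\lcm(d_2,d_3)$. Then $\alpha\in\Aut(n)$ if and only if $f\le d_3$,
and $f>0$ when $d_1$ is even.
\end{prop}

\begin{proof}
Let $g=\gcd(d_2,d_3)$. Name the nontrivial cycles $X$, $Y$ and $Z$ so that
\[
|X|=abg,\qquad|Y|=ag,\qquad|Z|=bg,
\]
where $a,b\ge2$ are coprime and $a$ is odd. Let $F$ be the set of fixed points.
By Corollary~\ref{equal} with $m=1$, the stated conditions say precisely that
there are invariant Latin squares on $Y\cup F$ and on $Z\cup F$. These two sets
are $\Omega_{ag}$ and $\Omega_{bg}$, so the conditions are necessary by
Lemma~\ref{sub}.

Conversely, take two such squares. Each contains a Latin square on $F$, by
Lemma~\ref{sub}. Discard one of the two squares on $F$ and keep all the other
triples. This covers every pair within $Y\cup F$ or within $Z\cup F$ exactly
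once in each position. By Lemma~\ref{orbit}, it remains to use once, in each
position, every difference involving $X$ and every difference between $Y$
and~$Z$.

\smallskip
\textit{Step 1: type $XXX$ and the fixed points.} Put $k_Y=(a-1)g$,
$k_Z=(b-1)g$ and
\[
N=d_1-k_Y-k_Z-f=\big((a-1)(b-1)+1\big)g-f.
\]
Then $0\le bg-f\le N<d_1$. Since $a$ is odd, $N\equiv g+f\pmod2$.

Take $K_N$ as the triples of type $XXX$. In each position, $k_Y+k_Z+f$ of the
$XX$-differences remain. If $N$ is odd they are all cyclically consecutive, and
if $N$ is even then all but at most one are. Recall that $f\ge1$ when $g$ is
even. If $N$ is even then $f\equiv g\pmod 2$, so $f\ge1$ for odd $g$ and $f\ge2$
for even $g$. In all cases, then, the remaining differences include $k_Y+k_Z$
consecutive ones if $g$ is odd, and $k_Y+k_Z+1$ consecutive ones if $g$ is even.

Among these, reserve disjoint sets $W_Y$ and $W_Z$ of sizes $k_Y$ and $k_Z$. Let
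$W_Y$ be an interval. Let $W_Z$ be an interval if $g$ is odd, and a run if $g$
is even. The other $f$ differences in each position are absorbed by the fixed
points.

\smallskip
\textit{Step 2: types with $X$ twice and $Y$ or $Z$ once.} Apply part (i) or
(iii) of Lemma~\ref{partial} with $e=ag$ to each of the three sets $W_Y$. After
rotation, this gives triples of types $XYX$, $YXX$ and $XXY$ that use these
sets. There are six supplies of differences between $X$ and $Y$, namely $XY$ and
$YX$ in each position. Each is drawn on by exactly one of the three types, which
leaves in it $g$ differences that are balanced modulo $g$. (For odd $g$ this
uses the last sentence of Lemma~\ref{balanced}.)

In the same way, apply part (i) or (ii) with $e=bg$ to the three sets $W_Z$.
This leaves a complete residue system modulo $g$ in each of the six supplies
between $X$ and $Z$.

\smallskip
\textit{Step 3: types with $X$, $Y$ and $Z$ once each.} The six supplies between
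$Y$ and $Z$ are untouched, and each is a complete residue system modulo $g$.
Each of the six orderings of $X,Y,Z$ is a type that draws on one supply between
$X$ and $Y$, one between $X$ and $Z$, and one between $Y$ and $Z$. Each of these
eighteen supplies belongs to exactly one ordering.

For a given ordering, what remains in its three supplies is a balanced list and
two complete residue systems modulo $g$. By the definition of balanced, these
can be grouped into $g$ triples with sum divisible by $g=\gcd(|X|,|Y|,|Z|)$.
These are difference triples of the required type, and they use all the
remaining differences.
\end{proof}

\section{Concluding remarks}

The cycle lengths of a permutation of prime power order always form a chain, so
Theorem~\ref{chain} answers \eqref{Q} for all such permutations. Difference
triples and detachment still make sense when the rows, columns and symbols are
permuted in different ways. This suggests the following question.

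\begin{prob}
Which triples of permutations of $p$-power order, for a prime $p$, are
autotopisms of Latin squares?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BP} B.\,T.~Bennett and R.\,B.~Potts, Arrays and brooks,
\emph{J. Austral. Math. Soc.} \textbf{7} (1967), 23--31.

\bibitem{Bose} R.\,C.~Bose, On the construction of balanced incomplete block
designs, \emph{Ann. Eugenics} \textbf{9} (1939), 353--399.

\bibitem{Hall} M.~Hall, Jr., A combinatorial problem on abelian groups,
\emph{Proc. Amer. Math. Soc.} \textbf{3} (1952), 584--587.

\bibitem{Hilton} A.\,J.\,W.~Hilton, The reconstruction of Latin squares with
applications to school timetabling and to experimental design,
\emph{Math. Programming Stud.} \textbf{13} (1980), 68--77.

\bibitem{KS} B.\,L.~Kerby and J.\,D.\,H.~Smith, Quasigroup automorphisms and the
Norton--Stein complex, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010),
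3079--3088.

\bibitem{Konig} D.~K\"onig, \"Uber Graphen und ihre Anwendung auf
Determinantentheorie und Mengenlehre, \emph{Math. Ann.} \textbf{77} (1916),
453--465.

\bibitem{MWZ} B.\,D.~McKay, I.\,M.~Wanless and X.~Zhang, The order of
automorphisms of quasigroups, \emph{J. Combin. Des.} \textbf{23} (2015),
275--288.

\bibitem{MW} M.\,J.\,L.~Mendis and I.\,M.~Wanless, Autoparatopisms of
quasigroups and Latin squares, \emph{J. Combin. Des.} \textbf{25} (2017),
51--74; arXiv:2603.23866.

\bibitem{SVW} D.\,S.~Stones, P.~Vojt\v{e}chovsk\'y and I.\,M.~Wanless, Cycle
structure of autotopisms of quasigroups and Latin squares,
\emph{J. Combin. Des.} \textbf{20} (2012), 227--263; arXiv:1509.05655.

\bibitem{W} I.\,M.~Wanless, Diagonally cyclic Latin squares,
\emph{European J. Combin.} \textbf{25} (2004), 393--413.

\end{thebibliography}

\end{document}
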